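\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathscr H}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\mathsf{Re}}
\renewcommand{\Im}{\mathsf{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}

\title[Dirac damping on a star graph: a short proof]{A short proof of the spectral transition for the wave equation with Dirac damping on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

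\begin{abstract}
We give a short proof of the theorem of Krej\v{c}i\v{r}\'{\i}k and Royer on the spectrum and the resolvent of the wave operator on a non-compact star graph damped at its vertex. A unitary map turns this operator into the first derivative on the line, with a transmission condition at the origin. The damping then changes the resolvent by a scalar multiple of an explicit rank-one operator. The scalar accounts for both the critical couplings and the two-sided resolvent estimate. As a complement, we compute the norm of the resolvent exactly.
\end{abstract}

\maketitle

\section{Introduction}

A string damped at a single point is described by the equation
\begin{equation}\label{wave}
\psi_{tt}-\alpha\delta\psi_t-\psi_{xx}=0,
\end{equation}
in which $\delta$ is the Dirac mass at the origin and $\alpha\in\C$ is a coupling constant. On a bounded interval this model goes back to Bamberger, Rauch and Taylor~\cite{BRT}. There the values $\alpha=\pm2$ play an exceptional role, see \cite{CH} and the recent works \cite{KL,Ku}.

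Krej\v{c}i\v{r}\'{\i}k and Royer~\cite{KR} studied~\eqref{wave} on a star made of $N$ half-lines. Their main theorem says that the spectrum of the generator is the imaginary axis, except for $\alpha=\pm N$, when it becomes a closed half-plane whose interior consists of eigenvalues. It also measures the growth of the resolvent near these two couplings. Their proof treats one half-plane by the Lax--Milgram theorem, a density lemma and a computation of the adjoint. In the other half-plane it relies on convolution estimates in homogeneous Sobolev spaces for a second-order equation, and on a quasimode for the lower bound.

The purpose of this note is to prove the whole theorem without any of these steps. We place the incoming waves on the positive half-line and the outgoing waves on the negative half-line. The generator becomes $d/dx$, and the resolvent equation becomes a first-order equation with one vector of integration constants. For $\Re(z)>0$ its solution reads
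\[
(\text{damped resolvent})=(\text{undamped resolvent})-\frac{2\alpha}{N-\alpha}\,K_z,
\]
where $K_z$ has rank one and norm $1/(2\Re(z))$. This formula holds for every $\alpha\neq N$, whatever the sign of $\Re(\alpha)$. The triangle inequality gives the upper and the lower resolvent bounds together, and a reflection takes care of $\Re(z)<0$.

The ingredients are classical. The change of variables is d'Alembert's decomposition, arranged as a translation representation in the manner of Lax and Phillips~\cite{LP}. It is a standard tool on networks (see, e.g., \cite{CMS}), and it is used in \cite[Sec.~6]{KR} for the Cauchy problem, but not for the spectrum. The derivative on the line with a general transmission condition was studied by Kuzhel and Nizhnik \cite[Sec.~4]{KN}, who determined its possible spectra by means of characteristic functions. Our resolvent formula is an elementary instance of Krein's formula. Heriban and Tu\v{s}ek~\cite{HT} derived such a formula for Dirac operators with complex point interactions, and their results yield the spectrum when $N=2$. What we add is the observation that, in the right variables, these ideas give the complete theorem for all $N$ with almost no computation. No result of the papers above is used in the proofs.

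The model and the theorem are stated in Section~\ref{Sec.results}. Section~\ref{Sec.line} contains the change of variables and Section~\ref{Sec.proof} the proof. Section~\ref{Sec.norm}, which is not needed for that proof, gives the exact norm of the resolvent.

\section{The model and the results}\label{Sec.results}

\subsection{The wave operator}

Let $\Gamma$ be the star graph with $N\geq1$ edges, each of them a copy of $\R_+^*=\,]0,+\infty[$. We regard a function on $\Gamma$ as a map $u=(u_1,\dots,u_N):\R_+^*\to\C^N$, and we write
\[
L^2(\Gamma)=L^2(\R_+^*;\C^N),\qquad H^1(\Gamma^*)=H^1(\R_+^*;\C^N).
\]
Let $\tilde H^1(\Gamma)$ be the space of locally absolutely continuous $u:[0,+\infty[\,\to\C^N$ with $u'\in L^2(\Gamma)$ and $u_1(0)=\dots=u_N(0)$, taken modulo constants and normed by $\nr{u'}_{L^2(\Gamma)}$. The energy space is $\HH=\tilde H^1(\Gamma)\times L^2(\Gamma)$.

For $\alpha\in\C$, the wave operator of~\cite{KR} acts in $\HH$ by
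\[
\Wc_\alpha(u,v)=(v,u'').
\]
Its domain consists of the pairs $(u,v)\in\HH$ such that $u',v\in H^1(\Gamma^*)$ and
\begin{equation}\label{vertex}
v_1(0)=\dots=v_N(0),\qquad \sum_{j=1}^N u_j'(0)+\alpha v_1(0)=0.
\end{equation}

\subsection{Spectrum and resolvent}

We write $\C_\pm=\{z\in\C:\pm\Re(z)>0\}$. A point $z$ of the spectrum of a closed operator $\Wc$ belongs to the continuous spectrum $\sigma_{\rm c}(\Wc)$ if $\Wc-z$ is injective with dense range. The algebraic multiplicity of an eigenvalue $z$ is the dimension of $\bigcup_n\ker(\Wc-z)^n$.

\begin{theorem}[Krej\v{c}i\v{r}\'{\i}k--Royer]\label{th:main}
We have $\sigma(\Wc_N)=\overline{\C_+}$, $\sigma(\Wc_{-N})=\overline{\C_-}$, and $\sigma(\Wc_\alpha)=i\R$ for every other $\alpha\in\C$. Furthermore, with either the upper or the lower signs throughout,
\begin{enumerate}[\rm(i)]
\item for every $\alpha$ we have $i\R\subset\sigma_{\rm c}(\Wc_\alpha)$, so this axis meets neither the point spectrum nor the residual spectrum;
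\item every $z\in\C_\pm$ is a geometrically simple eigenvalue of $\Wc_{\pm N}$, of infinite algebraic multiplicity;
\item if $\alpha\neq\pm N$ and $z\in\C_\pm$, then
\[
\frac1{\abs{\Re(z)}}\max\left(1,\frac{N}{3\abs{\alpha\mp N}}\right)
\leq\nr{(\Wc_\alpha-z)^{-1}}
\leq\frac1{\abs{\Re(z)}}\left(2+\frac{N}{\abs{\alpha\mp N}}\right).
\]
\end{enumerate}
\end{theorem}

This is \cite[Thm.~2.3]{KR} with a slightly stronger part~(iii). The estimate stated there, for $\alpha\in\C_\pm\setminus\{\pm N\}$, is
\[
\max\left(\frac1{\abs{\Re(z)}},\frac{c_0}{\abs z\abs{\alpha\mp N}}\right)
\leq\nr{(\Wc_\alpha-z)^{-1}}
\leq\frac{C}{\abs{\Re(z)}}\left(1+\frac1{\abs{\alpha\mp N}}\right).
\]
Since $\abs{\Re(z)}\leq\abs z$, it follows from~(iii) with $c_0=N/3$ and $C=\max(2,N)$.

In this range of parameters the norm can in fact be computed. We are not aware of an earlier occurrence of the following formula.

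\begin{theorem}\label{th:norm}
For $\alpha\in\C_\pm\setminus\{\pm N\}$ and $z\in\C_\pm$,
\[
\nr{(\Wc_\alpha-z)^{-1}}=\frac{N^2+\abs\alpha^2}{\abs{N^2-\alpha^2}\,\abs{\Re(z)}}.
\]
\end{theorem}

\section{Reduction of the wave operator to the line}\label{Sec.line}

Let $P$ be the orthogonal projection of $\C^N$ onto the line spanned by the unit vector $\mathbf e=N^{-1/2}(1,\dots,1)$. Thus $P$ replaces each component of a vector by the mean of all of them. Put $\R^*=\R\setminus\{0\}$. In $L^2(\R;\C^N)$ we consider the operator $\Tc_\alpha w=w'$, the derivative being taken on $\R^*$. Its domain consists of the functions $w\in H^1(\R^*;\C^N)$ such that
\begin{equation}\label{jump}
(N+\alpha P)\,w(0^+)=(N-\alpha P)\,w(0^-).
\end{equation}
This domain contains $C_0^\infty(\R^*;\C^N)$ and is closed in $H^1(\R^*;\C^N)$, so $\Tc_\alpha$ is densely defined and closed.

\begin{proposition}\label{prop:line}
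For every $\alpha\in\C$, the operators $\Wc_\alpha$, $\Tc_\alpha$ and $-\Tc_{-\alpha}$ are unitarily equivalent.
\end{proposition}

\begin{proof}
The matrix $S=2P-1$ is unitary and $PS=P$. For $(u,v)\in\HH$ we define $w=\Phi(u,v)$ by
\[
w(x)=\frac{v(x)+u'(x)}{\sqrt2},\qquad w(-x)=S\,\frac{v(x)-u'(x)}{\sqrt2},\qquad x>0.
\]
The map $u\mapsto u'$ is unitary from $\tilde H^1(\Gamma)$ onto $L^2(\Gamma)$, its inverse being integration from the vertex. Hence $\Phi$ is unitary from $\HH$ onto $L^2(\R;\C^N)$.

We have $w\in H^1(\R^*;\C^N)$ if and only if $u',v\in H^1(\Gamma^*)$. In that case
\[
w(0^+)-w(0^-)=\sqrt2\big((1-P)v(0)+Pu'(0)\big),\qquad
P\big(w(0^+)+w(0^-)\big)=\sqrt2\,Pv(0),
\]
so that \eqref{jump} reads
\[
N(1-P)v(0)+P\big(Nu'(0)+\alpha v(0)\big)=0.
\]
The two terms are orthogonal, and they both vanish exactly when \eqref{vertex} holds. Thus $\Phi$ maps $\Dom(\Wc_\alpha)$ onto $\Dom(\Tc_\alpha)$. For $(u,v)\in\Dom(\Wc_\alpha)$, differentiating the definition of $w$ gives $w'=\Phi(v,u'')$, that is, $\Tc_\alpha\Phi=\Phi\Wc_\alpha$.

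Finally, the reflection $x\mapsto-x$ changes the sign of the derivative and replaces $\alpha$ by $-\alpha$ in~\eqref{jump}. It therefore conjugates $\Tc_\alpha$ to $-\Tc_{-\alpha}$.
\end{proof}

\section{The spectrum and the resolvent}\label{Sec.proof}

By Proposition~\ref{prop:line} it suffices to study $\Tc_\alpha$, for all $\alpha\in\C$, at the points $z$ with $\Re(z)\geq0$. We begin with the imaginary axis.

\begin{proposition}\label{prop:axis}
For all $\alpha\in\C$ and $\theta\in\R$ we have $i\theta\in\sigma_{\rm c}(\Tc_\alpha)$.
\end{proposition}

\begin{proof}
Suppose that $g\in L^2(\R;\C^N)$ lies in the kernel of $\Tc_\alpha-i\theta$, or is orthogonal to its range. In both cases $g'=i\theta g$ in the sense of distributions on $\R^*$ (in the second case, test against $C_0^\infty(\R^*;\C^N)$). Then $\abs g$ is constant on each half-line, so $g=0$. Hence $\Tc_\alpha-i\theta$ is injective with dense range.

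It is not bounded below. Indeed, take a non-zero $\chi\in C_0^\infty(\R^*;\C^N)$ and set $w_n(x)=e^{i\theta x}\chi(x/n)$. Then $\nr{(\Tc_\alpha-i\theta)w_n}/\nr{w_n}=\nr{\chi'}/(n\nr\chi)\to0$.
\end{proof}

Now let $z\in\C_+$. The operator $\Tc_0$ is $d/dx$ on $H^1(\R;\C^N)$, and the Fourier transform turns it into multiplication by $i\xi$. Consequently $z\in\rho(\Tc_0)$ and
\begin{equation}\label{free}
\nr{(\Tc_0-z)^{-1}}=\frac1{\Re(z)}.
\end{equation}
Set $\phi_z(x)=e^{zx}$ for $x<0$ and $\phi_z(x)=0$ for $x>0$. The solutions of $w'=zw$ in $H^1(\R^*;\C^N)$ are the functions $\phi_z c$ with $c\in\C^N$. We define a rank-one operator in $L^2(\R;\C^N)$ by
\[
K_zf=\phi_z\,P\int_0^{+\infty}e^{-zy}f(y)\,dy.
\]
The squared $L^2$ norms of $\phi_z$ on $\R$ and of $y\mapsto e^{-zy}$ on $\R_+^*$ both equal $1/(2\Re(z))$, so
\begin{equation}\label{normK}
\nr{K_z}=\frac1{2\Re(z)}.
\end{equation}

\begin{proposition}\label{prop:half}
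Let $z\in\C_+$. If $\alpha\neq N$, then $z\in\rho(\Tc_\alpha)$ and
\begin{equation}\label{krein}
(\Tc_\alpha-z)^{-1}=(\Tc_0-z)^{-1}-\frac{2\alpha}{N-\alpha}\,K_z.
\end{equation}
If $\alpha=N$, then $z$ is a geometrically simple eigenvalue of infinite algebraic multiplicity.
\end{proposition}

\begin{proof}
Let $f\in L^2(\R;\C^N)$ and $h=(\Tc_0-z)^{-1}f$. Integrating $(e^{-zy}h)'=e^{-zy}f$ over $\R_+^*$ gives $h(0)=-\int_0^{+\infty}e^{-zy}f(y)\,dy$. The solutions of $w'-zw=f$ in $H^1(\R^*;\C^N)$ are the functions $w=h+\phi_zc$ with $c\in\C^N$. They satisfy $w(0^+)=h(0)$ and $w(0^-)=h(0)+c$, so \eqref{jump} becomes
\begin{equation}\label{matrix}
(N-\alpha P)\,c=2\alpha Ph(0).
\end{equation}
If $\alpha\neq N$, this equation has the unique solution $c=\frac{2\alpha}{N-\alpha}Ph(0)$, which proves~\eqref{krein}.

If $\alpha=N$ and $f=0$, then \eqref{matrix} says that $c$ is a multiple of $\mathbf e$. So the kernel of $\Tc_N-z$ is spanned by $\phi_z\mathbf e$. The linearly independent functions $w_n(x)=\frac{x^n}{n!}\phi_z(x)\mathbf e$, $n\geq0$, belong to $\Dom(\Tc_N)$, and $(\Tc_N-z)w_n=w_{n-1}$ for $n\geq1$. Hence the algebraic multiplicity is infinite.
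\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:axis} and~\ref{prop:half}, combined with the two equivalences of Proposition~\ref{prop:line}, determine the spectrum and give (i) and~(ii). By the same equivalences, it is enough to prove (iii) for $\Tc_\alpha$ and with the upper signs.

Let $\alpha\neq N$, $z\in\C_+$ and $r=\Re(z)\nr{(\Tc_\alpha-z)^{-1}}$. From \eqref{free}, \eqref{normK} and \eqref{krein}, the triangle inequality gives
\[
\abs{r-\frac{\abs\alpha}{\abs{\alpha-N}}}\leq1,
\qquad\text{and hence}\qquad
\abs{r-\frac{N}{\abs{\alpha-N}}}\leq2,
\]
because $\big|\abs\alpha-N\big|\leq\abs{\alpha-N}$. This contains the upper bound. Next, $r\geq1$, since the point $i\,\Im(z)$ of the spectrum is at distance $\Re(z)$ from $z$. Therefore $N/\abs{\alpha-N}\leq r+2\leq3r$, which completes the lower bound.
\end{proof}

\section{The exact norm of the resolvent}\label{Sec.norm}

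On the line, the norm of the resolvent is found by completing a square.

\begin{proof}[Proof of Theorem~\ref{th:norm}]
As before, we work with $\Tc_\alpha$ and with the upper signs. Multiplication by $e^{i\theta x}$, $\theta\in\R$, is unitary and conjugates $\Tc_\alpha$ to $\Tc_\alpha+i\theta$, so we may assume that $z=s>0$. Set
\[
a=\abs{N-\alpha},\qquad b=\abs{N+\alpha},\qquad \varepsilon=s\,\frac{b^2-a^2}{b^2+a^2}.
\]
The assumption on $\alpha$ gives $0<a<b$, so $0<\varepsilon<s$.

Let $w\in\Dom(\Tc_\alpha)$. The integral of $2\Re\langle w',w\rangle_{\C^N}$ equals $-\abs{w(0^+)}^2$ over the positive half-line and $\abs{w(0^-)}^2$ over the negative one. Expanding the squares, we obtain
\begin{multline*}
\nr{w'-sw}^2=(s^2-\varepsilon^2)\nr w^2+\nr{w'+\varepsilon\sgn(x)w}^2\\
+\frac{2s}{a^2+b^2}\Big(b^2\abs{w(0^+)}^2-a^2\abs{w(0^-)}^2\Big).
\end{multline*}
By \eqref{jump} we have $b\abs{Pw(0^+)}=a\abs{Pw(0^-)}$ and $(1-P)w(0^+)=(1-P)w(0^-)$. The last bracket thus equals $(b^2-a^2)\abs{(1-P)w(0^+)}^2\geq0$, and
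\[
\nr{(\Tc_\alpha-s)w}^2\geq(s^2-\varepsilon^2)\nr w^2.
\]
Equality holds for $w(x)=(N-\alpha\sgn(x))\,e^{-\varepsilon\abs x}\,\mathbf e$, which belongs to $\Dom(\Tc_\alpha)$. Since $s\in\rho(\Tc_\alpha)$ by Proposition~\ref{prop:half}, we conclude that
\[
\nr{(\Tc_\alpha-s)^{-1}}=\frac1{\sqrt{s^2-\varepsilon^2}}=\frac{a^2+b^2}{2ab\,s}=\frac{N^2+\abs\alpha^2}{\abs{N^2-\alpha^2}\,s}.\qedhere
\]
\end{proof}

\end{document}
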